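\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath, amssymb, a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\lieA}{{\mathfrak a}}
\newcommand{\lieG}{{\mathfrak g}}
\newcommand{\lieK}{{\mathfrak k}}
\newcommand{\lieP}{{\mathfrak p}}
\DeclareMathOperator{\Span}{span}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}

\title[Clifford tori and the span of a maximal torus]
{Extrinsic Symmetry, Clifford Tori and the Span of a Maximal Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C35, 53C40}
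\keywords{extrinsically symmetric spaces, maximal tori, Clifford tori}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eschenburg, Heintze and Quast which characterizes compact extrinsically symmetric spaces by the property that their maximal tori are Clifford tori. Beyond the basic facts on symmetric spaces and tori, it uses only linear algebra.
\end{abstract}

\maketitle

\section*{Introduction}

A submanifold $X$ of a Euclidean space $E$ is \emph{extrinsically symmetric} if, for each $x\in X$, it is mapped to itself by the reflection $r_x$ of $E$ in the affine normal space $x+N_xX$. The basic flat examples are the \emph{Clifford tori}, the products of round circles in mutually orthogonal planes. \textsc{Eschenburg}, \textsc{Heintze} and \textsc{Quast} \cite{EHQ} have shown that a compact submanifold which is a symmetric space in its induced metric is extrinsically symmetric precisely when its maximal tori are of this kind (see Corollary \ref{COR: equivalences}). One implication is elementary (Proposition \ref{PROP: easy}). We give a simpler proof of the other one (Theorem \ref{THM: main}). It rests on the observation that the linear span of a maximal torus through $x$ contains no vectors of $T_xX$ other than those tangent to the torus (Lemma \ref{LEM: span}). On this span $r_x$ is a complex conjugation, and the theorem follows at once. The argument needs no second fundamental form, no roots, no iteration and no estimate. Earlier proofs, and what we take from them, are discussed in Remarks \ref{REM: EHQ} and \ref{REM: history}.

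\section{Clifford tori among torus orbits}

All submanifolds are embedded. For $k\geq 0$ and $\rho_1,\dots,\rho_k>0$ put
$$C_\rho=\{z\in\C^k:\; |z_1|=\rho_1,\dots,|z_k|=\rho_k\}.$$
A \emph{Clifford torus} in $E$ is the image of some $C_\rho$ under an affine isometric embedding of $\C^k=\R^{2k}$ into $E$.

Let $V$ be a Euclidean vector space and $A\subset\mathrm{SO}(V)$ a torus, that is a compact connected abelian subgroup. Each orbit of $A$ lies in a Clifford torus. Here is a condition under which it fills one.

\begin{lemma}\label{LEM: orbit}
Let $F=Ax$ be an orbit, $W=\Span(F)$, and let $r:V\to V$ be a linear map with $r(ax)=a^{-1}x$ for all $a\in A$. If every $w\in W$ with $rw=-w$ lies in $T_xF$, then $F$ is a Clifford torus.
\end{lemma}

\begin{proof}
The $A$-invariant space $W$ splits orthogonally as $W_0\oplus\C^k$, where $A$ acts trivially on $W_0$ and by characters $\chi_1,\dots,\chi_k:A\to S^1$ on the factors $\C$. Write $x=(x_0,\rho_1,\dots,\rho_k)$. No $\rho_j$ vanishes, because $F$ spans $W$, so after rotating the coordinates all $\rho_j$ are real and positive. Then
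$$ax=\big(x_0,\chi_1(a)\rho_1,\dots,\chi_k(a)\rho_k\big),$$
and $F$ lies in the Clifford torus $C=\{x_0\}\times C_\rho$.

The conjugation $(w_0,z)\mapsto(w_0,\bar z)$ sends $ax$ to $a^{-1}x$. It thus agrees with $r$ on $F$, and hence on $W$. The hypothesis now says that $T_xC=\{0\}\oplus i\R^k$ is contained in $T_xF$. So $F$ is a compact submanifold of full dimension in the connected manifold $C$, and $F=C$.
\end{proof}

\section{Extrinsic symmetry and Clifford type}

\begin{Definition}[\cite{EHQ}]
A submanifold $X\subset E$ is \emph{of Clifford type} if each of its geodesics runs in some Clifford torus $C\subset X$ that is totally geodesic in $X$.
\end{Definition}

We begin with the elementary implication, for which we follow \cite[Prop.\ 2.2]{EHQ}.

\begin{proposition}\label{PROP: easy}
If $X\subset E$ is connected and of Clifford type, then $X$ is compact and extrinsically symmetric.
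\end{proposition}

\begin{proof}
Each geodesic stays in a compact subset of $X$. Hence $X$ is complete and contains no ray, so it is compact. Given $x,y\in X$, join them by a geodesic and choose a totally geodesic Clifford torus $C$ containing it. Identify the affine hull of $C$ with $\C^k$ so that $C=C_\rho$ and $x=(\rho_1,\dots,\rho_k)$. The $k$ coordinate circles through $x$ are geodesics of $X$. Their velocities at $x$ span $i\R^k$ and are tangent to $X$, while their accelerations span $\R^k$ and are normal to $X$. Thus $r_x$ acts on $\C^k$ by complex conjugation, and $r_x(y)\in C\subset X$.
\end{proof}

The substantial implication is the following one.

\begin{theorem}[{\cite[Thm.\ 2.5]{EHQ}}]\label{THM: main}
Let $X\subset E$ be a compact extrinsically symmetric submanifold. Then all maximal tori of $X$ are Clifford tori in $E$. In particular, $X$ is of Clifford type.
\end{theorem}

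We first fix the notation. The components of $X$ are again extrinsically symmetric, so we may assume that $X$ is connected. Take the barycenter of $X$ as origin and replace $E$ by $V=\Span(X)$. Each $r_x$ is then a linear map which fixes $x$ and has $T_xX$ as its $(-1)$-eigenspace. It belongs to the compact group
$$G=\{g\in\mathrm{O}(V):\; gX=X\},$$
and $r_{gx}=gr_xg^{-1}$ for $g\in G$. The Lie algebra $\lieG$ of $G$ consists of skew-symmetric endomorphisms of $V$, and we equip it with the inner product $-\mathrm{tr}(BB')$. For each $x\in X$ we have the orthogonal decomposition
$$\lieG=\lieK_x\oplus\lieP_x$$
into the elements that commute and those that anticommute with $r_x$. If $B\in\lieK_x$, then $Bx=0$, since this vector lies in $T_xX$ and is fixed by $r_x$.

The restrictions $r_x|_X$ make $X$ a compact symmetric space. We use the following textbook facts (see \cite[Ch.\ IV and V]{Helg} or \cite{LoosBook}). The group $G$ is transitive on $X$, so that $T_xX=\lieG x$. The maximal tori of $X$ through $x$ are the orbits $F=Ax$ of the tori $A=\exp(\lieA)\subset G$, where $\lieA$ is a maximal abelian subspace of $\lieP_x$. Every geodesic through $x$ lies in one of them.

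Fix such $x$, $\lieA$, $A$ and $F$. As $\lieA$ anticommutes with $r_x$, we have
\begin{equation}\label{EQ: inversion}
r_x\,a=a^{-1}r_x\qquad\text{for all } a\in A.
\end{equation}

\begin{lemma}\label{LEM: span}
$T_xX\cap\Span(F)=T_xF$.
\end{lemma}

\begin{proof}
Let $y=ax$, where $a\in A$ is such that $a^2$ generates a dense subgroup of $A$. By Kronecker's theorem these points $y$ are dense in $F$. From \eqref{EQ: inversion} we get $r_yr_x=ar_xa^{-1}r_x=a^2$. An element of $\lieP_x\cap\lieP_y$ therefore commutes with $a^2$, hence with $A$, and so it lies in $\lieA$ by maximality. Passing to orthogonal complements in $\lieG$ gives
\begin{equation}\label{EQ: two isotropy algebras}
\lieA^\perp\subset\lieK_x+\lieK_y.
\end{equation}
Now the number
$$\langle Bx,y\rangle=-\langle x,By\rangle$$
vanishes for $B\in\lieK_x$ and for $B\in\lieK_y$, and thus for all $B\in\lieA^\perp$. Since the points $y$ are dense in $F$, the space $\lieA^\perp x$ is perpendicular to $\Span(F)$. The claim follows, because $T_xX=\lieA x+\lieA^\perp x$ and $\lieA x=T_xF\subset\Span(F)$.
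\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{THM: main}}]
By \eqref{EQ: inversion} we have $r_x(ax)=a^{-1}x$ for all $a\in A$. A vector $w\in\Span(F)$ with $r_xw=-w$ lies in $T_xX$, and hence in $T_xF$ by Lemma \ref{LEM: span}. So $F$ is a Clifford torus by Lemma \ref{LEM: orbit}.
\end{proof}

We now obtain the characterization in its full form.

\begin{corollary}[{\cite[Cor.\ 2.8]{EHQ}}]\label{COR: equivalences}
For a connected submanifold $X\subset E$, each of the following properties implies the others:
\begin{enumerate}[(i)]
\item $X$ is compact and extrinsically symmetric.
\item $X$ is of Clifford type.
\item In its induced metric $X$ is a compact symmetric space, and its maximal tori are Clifford tori in $E$.
\item In its induced metric $X$ is a compact symmetric space, and its maximal tori are extrinsically symmetric in $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
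Theorem \ref{THM: main} gives (i)$\implies$(iii). As every geodesic lies in a maximal torus, (iii)$\implies$(ii). Proposition \ref{PROP: easy} gives (ii)$\implies$(i). Finally, a flat torus is its own maximal torus, so applying (i)$\iff$(iii) to the maximal tori of $X$ yields (iv)$\iff$(iii).
\end{proof}

\begin{remark}\label{REM: EHQ}
The closest earlier proof of Theorem \ref{THM: main}, and the simplest one known to us, is that of \textsc{Eschenburg}, \textsc{Heintze} and \textsc{Quast} \cite{EHQ}. We owe to it the plan of enclosing $F$ in a Clifford torus $C$ by diagonalizing $A$, and of comparing tangent spaces. There the comparison takes four steps:
\begin{enumerate}[(a)]
\item Parallelism of the second fundamental form $\alpha$ expresses the third derivative $\gamma'''$ of a geodesic through the shape operator.
\item Differentiation of $\|\alpha(v,v)\|^2$ along isotropy orbits, together with the polarity of the isotropy representation, shows that $\gamma'''$ is tangent to $F$ if $\gamma$ lies in $F$.
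\item The dimension of $C$ is minimized, so that the frequencies of a dense geodesic of $F$ have distinct non-zero squares.
\item The passage from $\gamma'(0)$ to $-\gamma'''(0)$ is iterated, and the growth rates of the frequencies in the resulting sequence of geodesics are compared.
\end{enumerate}
Lemma \ref{LEM: span} takes the place of (a) and (b). Since it treats the whole span of $F$ at once, rather than a single derivative, (c) and (d) reduce to the remark that $r_x$ is complex conjugation. The inclusion \eqref{EQ: two isotropy algebras} is classical: it is the infinitesimal form of \textsc{Cartan}'s decomposition $G=KAK$ at a generic point. What we add is its use to control the span of $F$.
\end{remark}

\begin{remark}\label{REM: history}
Theorem \ref{THM: main} implies that the maximal tori of $X$ have rectangular unit lattices. This goes back to \textsc{Takeuchi} \cite{Take} and \textsc{Loos} \cite{Loos} for symmetric $R$-spaces, which by \textsc{Ferus} \cite{Ferus} are the compact extrinsically symmetric spaces. \textsc{Eschenburg}, \textsc{Quast} and \textsc{Tanaka} reproved it by means of meridians \cite{EQT}. In \cite{EQTadd} they obtained the extrinsic symmetry of a maximal torus by reaching it through a chain of reflective subspaces. For equivariant embeddings the equivalence of (i) and (iii) appears in \textsc{Eschenburg} \cite{Esch}, and related results on geodesics are due to \textsc{Ferus} and \textsc{Schirrmacher} \cite{FS}. A further route to Theorem \ref{THM: main}, sketched in \cite[Rem.\ 3.2]{EHQ}, starts from the strongly orthogonal roots of \textsc{Harish-Chandra} \cite{HC}. None of these results is used above. In particular, our proof can serve without circularity as the input for the construction of such roots in \cite[Sect.\ 3]{EHQ}.
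\end{remark}

\end{document}
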